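\documentclass[11pt,a4paper]{article}
\usepackage[margin=27truemm]{geometry}
\usepackage{amsthm,amssymb,amsmath,enumitem,booktabs}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\R}[1]{\mathrel{\mathbf{R}(#1)}}
\newcommand{\Ps}[1]{\mathrel{\mathbf{P}(#1)}}
\newcommand{\I}[1]{\mathrel{\mathbf{I}(#1)}}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}

\title{Ex-ante fairness without spurious unanimity:\\
a classification of aggregation rules under uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Preference aggregation under uncertainty faces two classical objections. Paretian rules endorse spurious unanimity, and expected utility rules ignore ex-ante fairness. This paper studies rules that respect an agreement between two groups whenever the groups do not differ in both beliefs and tastes. Under weak conditions of efficiency, continuity, symmetry, and independence, we classify all such rules. Each normalizes utilities to the unit interval and adds two terms, one evaluating individuals by their own beliefs and the other evaluating them by everyone's beliefs. The members of this class that answer both objections are exactly the \textit{cross-prioritarian aggregation rules}, which sum a concave transform of each individual's expected utility under each individual's belief. This answers a question of Kurata and Nakamura. Aversion to inequality and aversion to disagreement must be measured by the same function, so a society that strictly prefers fair lotteries cannot have a single prior.
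\end{abstract}

\section{Introduction}\label{sec1}

\citet{harsanyi} showed that a society that maximizes expected utility and respects unanimity must add up weighted individual utilities. A theory that carries this result from risk to uncertainty has to deal with three objections.
\begin{enumerate}[label=(\roman*)]
\item \textit{Spurious unanimity.} Individuals may agree on a choice only because their differences in beliefs offset their differences in tastes. Two people may both want a duel because each expects to win. Such an agreement has little moral force \citep{mongin16,gss04}.
\item \textit{Ex-ante fairness.} Tossing a coin for an indivisible prize seems better than handing the prize to one of two equal claimants. No expected utility criterion can say so \citep{diamond}.
\item \textit{Interpersonal comparison.} Preferences determine utilities only up to scale and origin, and a single profile does not tell us how to weigh either utilities or beliefs.
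\end{enumerate}

The multi-profile literature has answered these objections two at a time. \citet{brandl} answers (i) and (iii) by averaging beliefs and adding 0--1 normalized utilities, but his rule is indifferent to fairness. \citet{kn}, building on \citet{sprumont18,sprumont19}, answer (ii) and (iii) with their relative fair aggregation rules, but these rules endorse the duel. In their Section~6.1, they leave open the problem of finding rules that meet both (i) and (ii).

Candidate formulas are not hard to find. One can average the beliefs and then apply an inequality-averse welfare function, perform the two steps in the opposite order, or take minima over sets of beliefs and weights as in \citet{hl}. These procedures give different answers. The objective of this paper is to determine which rules can be justified, without assuming any functional form or any interpersonal comparison in advance.

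Our starting point is that spurious unanimity needs two disagreements at once. We therefore introduce \textit{group unanimity}: If two groups have the same distribution of beliefs, or the same distribution of tastes, and both prefer one act to another, then so does their union. The other axioms are weak versions of the Pareto principle and of independence of redundant outcomes, Savage's continuity condition, and invariance to the names of individuals and states. None of them takes a side between the two approaches above.

Our main theorem (Theorem~\ref{thm:main}) identifies all rules that satisfy these axioms. Let $U_{ij}(f)$ be the expected 0--1 normalized utility that act $f$ gives individual $i$ according to the belief of individual $j$. There must be two nondecreasing functions $\varphi$ and $\chi$ such that every society, whatever its size $n$, ranks acts by
\[
\frac1n\sum_{i}\varphi\big(U_{ii}(f)\big)+\frac1{n^2}\sum_{i,j}\chi\big(U_{ij}(f)\big).
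\]
We call these \textbf{two-part aggregation rules}. The normalization, the additive form, and the equal treatment of beliefs are all conclusions. The theorem holds at every profile and uses no continuity in the profile.

The classification separates the two objections. Refusing to count bets as social gains is equivalent to $\varphi=0$, and preference for fair coin tosses is equivalent to concavity of $\varphi+\chi$. The rules that meet both objections are therefore exactly those represented by $\sum_{i,j}\chi(U_{ij}(f))$ with $\chi$ concave (Theorem~\ref{thm:cross}). We call them \textbf{cross-prioritarian aggregation rules}. Each of them, except the linear one, strictly prefers Diamond's coin toss.

The classification also places the known rules in one family. The full Pareto principle is equivalent to $\chi=0$. Savage's sure-thing principle selects the weighted averages of Sprumont's relative utilitarian rule (with equal weights) and Brandl's rule (Theorem~\ref{thm:linear}). The mere existence of a social prior selects Brandl's rule (Theorem~\ref{thm:prior}). Thus fairness and the rejection of spurious unanimity are compatible, but society must give up the idea of pooling its members' beliefs into one.

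The rest of the paper proceeds as follows. Section~\ref{sec2} describes the model, and Section~\ref{sec3} defines the rules. Section~\ref{sec4} characterizes them, and Section~\ref{sec5} treats special cases. Section~\ref{sec6} discusses earlier work and the limits of the results. Appendix~\ref{app} contains the proofs. Appendix~\ref{app:gen} extends the classification to rules that are not continuous.

\section{Setup}\label{sec2}

We use the framework of \citet{sprumont18,sprumont19} and \citet{kn}, with a variable population and a standard state space. Let $\Omega=[0,1]$ be the set of states; any uncountable standard Borel space would do. An \textit{event} is a Borel set. A \textit{belief} is a countably additive, nonatomic probability measure on the events.

Let $\mathbb{X}$ be an infinite set of potential outcomes. A \textit{feasible set} is a finite set $X\subset\mathbb{X}$ with $|X|\ge2$. An \textit{act} is a measurable function $f:\Omega\to X$, and $F_X$ is the set of acts. Outcomes are identified with constant acts. The act $fEg$ equals $f$ on the event $E$ and $g$ elsewhere.

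A \textit{population} is a nonempty finite set $N$ of positive integers, and $n$ denotes its size. Each $i\in N$ has a nontrivial subjective expected utility (SEU) preference over $F_X$. Such a preference corresponds to a unique pair $(u_i,p_i)$, where $p_i$ is a belief and $u_i:X\to[0,1]$ has minimum $0$ and maximum $1$. We call $u_i$ the individual's \textit{taste} and $(u_i,p_i)$ her \textit{type}. This choice of representative is only notation: None of the axioms depends on it.

A \textit{problem} is a list $D=(N,X,(u_i,p_i)_{i\in N})$. Its restriction to a nonempty group $S\subset N$ is denoted by $D_S$. An \textit{aggregation rule} $\mathbf{R}$ assigns to every problem $D$ a complete and transitive relation $\mathbf{R}(D)$ on $F_X$, with strict part $\mathbf{P}(D)$ and indifference part $\mathbf{I}(D)$.

The \textit{utility matrix} of $f$ in $D$ is the matrix $U(f;D)\in[0,1]^{N\times N}$ with entries
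\[
U_{ij}(f;D)=\int_\Omega u_i(f(\omega))\,dp_j(\omega).
\]
Its rows correspond to tastes and its columns to beliefs. Its diagonal lists the individuals' own expected utilities. For matrices, $A\ge B$ and $A\gg B$ mean weak and strict inequality in every entry.

An act is a \textit{lottery} in $D$ if it has the same distribution under all the beliefs in $D$. By Lyapunov's convexity theorem \citep[Theorem~13.33]{ab}, given finitely many beliefs and a probability vector on $X$, some act has that distribution under each of the beliefs. Hence the utility vectors of lotteries form the polytope
\[
K(D)=\operatorname{conv}\{(u_i(x))_{i\in N}\mid x\in X\}.
\]

\section{Two-part and cross-prioritarian aggregation rules}\label{sec3}

\begin{definition}\label{def:two}
An aggregation rule $\mathbf{R}$ is a \textbf{\textit{two-part aggregation rule}} if there are continuous nondecreasing functions $\varphi,\chi:[0,1]\to\mathbb{R}$, with $\varphi(0)=\chi(0)=0$, $\varphi(1)+\chi(1)=1$, and $\varphi+\chi$ strictly increasing, such that for every problem $D$, the relation $\mathbf{R}(D)$ is represented by
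\begin{equation}\label{eq:two}
W_D(f)=\frac1n\sum_{i\in N}\varphi\big(U_{ii}(f;D)\big)+\frac1{n^2}\sum_{i,j\in N}\chi\big(U_{ij}(f;D)\big).
\end{equation}
\end{definition}

Both terms describe an impartial observer. In the first, she draws one individual at random and adopts that person's taste and belief. In the second, she draws a taste and a belief independently.

Throughout the paper, $\theta$ denotes $\varphi+\chi$. If all individuals have the same belief, or if all have the same taste, then \eqref{eq:two} reduces to
\begin{equation}\label{eq:theta}
W_D(f)=\frac1n\sum_{i\in N}\theta\big(U_{ii}(f;D)\big).
\end{equation}
The same formula holds for lotteries in any problem. With a common belief, the curvature of $\theta$ measures aversion to ex-ante inequality. With a common taste, \eqref{eq:theta} is the smooth ambiguity criterion of \citet{kmm}, and the same curvature measures aversion to disagreement.

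\begin{definition}
A \textbf{\textit{cross-prioritarian aggregation rule}} is a two-part aggregation rule with $\varphi=0$ and $\chi$ concave.
\end{definition}

To illustrate, let outcome $x$ give a prize to individual~1 and let outcome $y$ give it to individual~2. Suppose that $p_1(E)=0.9$ and $p_2(E)=0.1$. Table~\ref{tab} compares three ways to award the prize. Every Paretian rule strictly prefers the bet to the coin toss, although the two individuals cannot both have a $90\%$ chance of winning. Brandl's rule is indifferent among all three acts. A cross-prioritarian rule with strictly concave $\chi$ ranks the coin toss first, the bet second, and the gift last.

\begin{table}[ht]
\caption{Utility matrices of three acts}\label{tab}
\centering
\begin{tabular}{ccc}
\toprule
Gift $x$ & Coin toss & Bet $xEy$\\
\midrule
$\begin{pmatrix}1&1\\0&0\end{pmatrix}$ &
$\begin{pmatrix}0.5&0.5\\0.5&0.5\end{pmatrix}$ &
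$\begin{pmatrix}0.9&0.1\\0.1&0.9\end{pmatrix}$\\
\bottomrule
\end{tabular}
\end{table}

The example also shows what is wrong with averaging the beliefs first and then applying an inequality-averse welfare function. Under the average belief, the bet is a fair coin toss. Yet both individuals believe that it favors one of them nine to one. Pooling thus creates \textit{spurious fairness}: an equality of chances in which nobody believes.

\section{Main characterization}\label{sec4}

\subsection{Basic axioms}

The first axiom is due to \citet{ggss}. It respects a unanimous preference only if the preference survives under every belief held in society.

\begin{description}
\item[Unanimity Pareto.] For all $D$ and all $f,g\in F_X$, (i) $U(f;D)\ge U(g;D)$ implies $f\R{D}g$, and (ii) $U(f;D)\gg U(g;D)$ implies $f\Ps{D}g$.
\end{description}

The second axiom is the postulate P6 of \citet{savage}, imposed within each problem as in \citet{kn}.

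\begin{description}
\item[Event Continuity.] If $f\Ps{D}g$ and $x\in X$, then $\Omega$ has a finite partition into events such that $xEf\Ps{D}g$ and $f\Ps{D}xEg$ for each event $E$ of the partition.
\end{description}

\subsection{Inter-problem axioms and 0--1 normalization}

The next two axioms say that names do not matter. An \textit{automorphism} is a bijection $\tau:\Omega\to\Omega$ such that $\tau$ and $\tau^{-1}$ are measurable. Let $D^\tau$ be obtained from $D$ by replacing each $p_i$ with $p_i\circ\tau^{-1}$.

\begin{description}
\item[Anonymity.] If $D'$ is obtained from $D$ by renaming individuals through a bijection between two populations, then $\mathbf{R}(D')=\mathbf{R}(D)$.
\item[State Neutrality.] For all $D$, all automorphisms $\tau$, and all $f,g\in F_X$, $f\R{D^\tau}g$ if and only if $(f\circ\tau)\R{D}(g\circ\tau)$.
\end{description}

Let $D$ and $D'$ have the same population and feasible sets $X\subset X'$. We call $D'$ a \textit{lottery expansion} of $D$ if individual preferences over $F_X$ are the same in both problems and, for each $x'\in X'$, there is a lottery in $F_X$ that everyone regards as indifferent to $x'$. Equivalently, the beliefs are unchanged, the tastes in $D'$ extend those in $D$, and $K(D')=K(D)$.

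\begin{description}
\item[Weak Independence of Redundant Outcomes.] If $D'$ is a lottery expansion of $D$, then $\mathbf{R}(D')$ and $\mathbf{R}(D)$ agree on $F_X$.
\end{description}

This adapts the independence axiom of \citet{dm}. It is weaker than the version in \citet{kn}, where an outcome also counts as redundant if it is unanimously indifferent to a bet. We avoid that version because such an indifference may itself be spurious.

We now state the key axiom. Two groups have the \textit{same distribution of beliefs} if each belief is held by the same fraction of both groups. The \textit{same distribution of tastes} is defined likewise.

\begin{description}
\item[Group Unanimity.] Let $D$ be a problem, and let $\{S,T\}$ be a partition of $N$ into nonempty groups that have the same distribution of beliefs or the same distribution of tastes. If $f\R{D_S}g$ and $f\R{D_T}g$, then $f\R{D}g$. If, in addition, one of the two preferences is strict, then $f\Ps{D}g$.
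\end{description}

Without the restriction on $S$ and $T$, this is the extended Pareto axiom of \citet{dhillon}, known in voting theory as reinforcement \citep{smith,young}. The unrestricted axiom endorses the duel, because each duelist is a group. The restricted axiom is silent on the duel, and it excludes spurious fairness. To see the latter, take two couples, each with the two tastes of Table~\ref{tab}. Let the first couple share the belief $p_1$ and the second share $p_2$. If each couple collectively prefers the coin toss to the bet, then the four individuals together must do so too.

We refer to unanimity Pareto, anonymity, state neutrality, weak independence of redundant outcomes, and group unanimity as the \textbf{core axioms}. The first lemma shows that they make the normalized utility matrices the only relevant information.

\begin{lem}\label{lem:welf}
Suppose that $\mathbf{R}$ satisfies the core axioms. For each $n\ge1$, there is a complete and transitive relation $\succsim_n$ on $[0,1]^{n\times n}$ such that, for every problem $D$ with population $\{1,\dots,n\}$ and all $f,g\in F_X$,
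\[
f\R{D}g\iff U(f;D)\succsim_n U(g;D).
\]
\end{lem}

The idea is easiest to see under a common belief. Pair an individual with a newcomer who cares about a separate aspect of the outcomes and whose normalized utilities for $f$ and $g$ are hers in reverse. The lotteries of this pair generate a square in utility space, so symmetry makes the pair indifferent between $f$ and $g$. The same newcomer offsets anyone else with these normalized utilities. By group unanimity, all such individuals are interchangeable. The proof carries out this exchange with groups that preserve the distribution of beliefs, and it uses a dual exchange to deal with the beliefs themselves.

\subsection{Characterization of two-part aggregation rules}

Let $\delta_a$ be the point mass at $a$. For an $n\times n$ matrix $A$, let
\[
m(A)=\Big(\frac1n\sum_i\delta_{A_{ii}},\ \frac1{n^2}\sum_{i,j}\delta_{A_{ij}}\Big)
\]
record the distribution of its diagonal entries and the distribution of all its entries. For matrices of equal size, let $d(A,B)=m(A)-m(B)$. The next lemma says that this difference determines the social ranking, even across populations.

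\begin{lem}\label{lem:dist}
Suppose that $\mathbf{R}$ satisfies the core axioms. Let $A,B\in[0,1]^{n\times n}$ and $A',B'\in[0,1]^{n'\times n'}$. If $d(A,B)$ is a positive rational multiple of $d(A',B')$, then $A\succsim_n B$ if and only if $A'\succsim_{n'}B'$.
\end{lem}

Adding event continuity gives the main result.

\begin{theorem}\label{thm:main}
An aggregation rule satisfies unanimity Pareto, event continuity, anonymity, state neutrality, weak independence of redundant outcomes, and group unanimity if and only if it is a two-part aggregation rule. The functions $\varphi$ and $\chi$ are unique.
\end{theorem}

Appendix~\ref{app:ind} shows that no axiom can be dropped, and that both cases of group unanimity are needed.

\subsection{Betting and spurious unanimity}

Theorem~\ref{thm:main} permits society to disregard spurious unanimity but does not require it to. The next axiom states the objection in a weak form: Disagreement about probabilities does not allow society to do better than it can with lotteries.

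\begin{description}
\item[No Gain from Betting.] For all $D$ and all $f\in F_X$, there is a lottery $\ell$ in $D$ such that $\ell\R{D}f$.
\end{description}

Another formulation is in the spirit of \citet{bsx}. Let $D^j$ be obtained from $D$ by giving everyone the belief $p_j$. The axiom requires society to accept a ranking that it would accept whichever individual's belief were correct.

\begin{description}
\item[Beliefwise Dominance.] For all $D$ and all $f,g\in F_X$, if $f\R{D^j}g$ for every $j\in N$, then $f\R{D}g$.
\end{description}

\begin{lem}\label{lem:bet}
For a two-part aggregation rule, no gain from betting, beliefwise dominance, and the condition $\varphi=0$ are equivalent.
\end{lem}

\subsection{Characterization of cross-prioritarian aggregation rules}

For ex-ante fairness, we use the axiom of \citet{kn} unchanged.

\begin{description}
\item[Weak Preference for Mixing.] For all $D$, all $x,y\in X$, and all events $E$ with $p_i(E)=1/2$ for every $i\in N$, at least one of $xEy\R{D}x$ and $xEy\R{D}y$ holds.
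\end{description}

\begin{lem}\label{lem:mix}
A two-part aggregation rule satisfies weak preference for mixing if and only if $\varphi+\chi$ is concave.
\end{lem}

Theorem~\ref{thm:main} and Lemmas~\ref{lem:bet} and~\ref{lem:mix} together give our answer to the question of Kurata and Nakamura.

\begin{theorem}\label{thm:cross}
An aggregation rule satisfies the axioms of Theorem~\ref{thm:main}, no gain from betting, and weak preference for mixing if and only if it is a cross-prioritarian aggregation rule.
\end{theorem}

In Table~\ref{tab}, such a rule gives the value $1/2$ to the gift and $\chi(1/2)$ to the coin toss. A concave function with $\chi(0)=0$ and $\chi(1)=1$ has $\chi(1/2)>1/2$ unless it is the identity. So every cross-prioritarian rule but one has Diamond's strict preference.

\section{Special cases}\label{sec5}

\subsection{Paretian and utilitarian aggregation rules}

The relative utilitarianism of \citet{sprumont19} is based on the following two axioms.

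\begin{description}
\item[Weak Pareto Principle.] For all $D$ and all $f,g\in F_X$, if every individual weakly (respectively, strictly) prefers $f$ to $g$, then $f\R{D}g$ (respectively, $f\Ps{D}g$).
\item[Sure-Thing Principle.] For all $D$, all $f,g,h,h'\in F_X$, and all events $E$, $fEh\R{D}gEh$ if and only if $fEh'\R{D}gEh'$.
\end{description}

\begin{theorem}\label{thm:linear}
Suppose that $\mathbf{R}$ satisfies the axioms of Theorem~\ref{thm:main}.
\begin{enumerate}[label=(\alph*)]
\item It satisfies the weak Pareto principle if and only if $\chi=0$.
\item It satisfies the sure-thing principle if and only if, for some $\lambda\in[0,1]$, $\varphi(a)=\lambda a$ and $\chi(a)=(1-\lambda)a$ for all $a$.
\end{enumerate}
\end{theorem}

In part (b), $\lambda=1$ gives the relative utilitarian rule with equal weights. The other end, $\lambda=0$, gives the SEU preference with belief $\frac1n\sum_ip_i$ and utility $\frac1n\sum_iu_i$. This is the rule of \citet{brandl}, which we call the \textit{belief-averaged relative utilitarian rule}.

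\subsection{Aggregation rules with a social prior}

Brandl assumes that society is an SEU maximizer. Within our class, either of two much weaker conditions is enough. The first keeps only the indifference part of probabilistic sophistication \citep{ms}.

\begin{description}
\item[Social Prior.] For every $D$, there is a belief $q$ such that $f\I{D}g$ whenever $f$ and $g$ have the same distribution under $q$.
\item[Statewise Monotonicity.] For all $D$ and all $f,g\in F_X$, if $f(\omega)\R{D}g(\omega)$ for every $\omega\in\Omega$, then $f\R{D}g$.
\end{description}

\begin{theorem}\label{thm:prior}
Suppose that $\mathbf{R}$ satisfies the axioms of Theorem~\ref{thm:main}. The following are equivalent: (a) it satisfies social prior; (b) it satisfies statewise monotonicity; (c) it is the belief-averaged relative utilitarian rule.
\end{theorem}

The conflict between statewise monotonicity and fairness is Diamond's original point. Social prior is different. It lets $q$ depend on the problem in any way and places no restriction on how distributions of outcomes are ranked, so by itself it is compatible with fairness. Theorem~\ref{thm:prior} shows that it nevertheless has the same consequence.

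\begin{corollary}
If a rule satisfies the axioms of Theorem~\ref{thm:main} and social prior, then it never strictly prefers a coin toss between two outcomes to both outcomes.
\end{corollary}

\section{Discussion}\label{sec6}

\subsection{Spurious unanimity and fairness}

\citet{mongin95} showed that the Pareto principle is generally incompatible with a nondictatorial SEU society. \citet{gss04} restored linear aggregation by restricting the principle to lotteries. \citet{gss14}, \citet{ggss}, and \citet{bsx} proposed dominance criteria that discount speculative agreements. Those criteria are incomplete, whereas our rules rank all acts.

The closest earlier treatment of fairness under a weakened Pareto principle is \citet{hl}. They combine the condition of \citet{ggss} with inequality aversion, assuming that social evaluation follows the maxmin expected utility model. Our results assume no such model, and they also determine the interpersonal comparisons. The two special cases in \eqref{eq:theta} have been studied separately: Concave transforms of expected utilities appear in \citet{gkps} as an answer to Diamond, and in \citet{stanca} as a way to aggregate experts with a common taste. Theorem~\ref{thm:main} shows that the two transforms must coincide, and determines the rule when both beliefs and tastes differ.

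\subsection{Rules with 0--1 normalization}

Earlier multi-profile derivations of the 0--1 normalization take several routes. \citet{dhillon}, \citet{dm}, and \citet{brandl} assume that society maximizes expected utility. \citet{sprumont13,sprumont19} and \citet{ps} require invariance to alternatives that change nobody's best or worst utility level, which is stronger than invariance to redundant alternatives. \citet{kn} use bets between individuals with mutually singular beliefs to make such alternatives redundant. Lemma~\ref{lem:welf} needs none of these assumptions. Sprumont's independence of inessential expansions and Kurata and Nakamura's belief irrelevance and independence of redundant outcomes all follow from it.

Some of our tools are classical. Adding a symmetric electorate in order to cancel votes goes back to \citet{young}. Separability across both rows and columns is known to yield additivity over the cells of a matrix \citep{gorman,mp}, and representations of variable-population rules in ordered groups appear in \citet{pivato}. The new steps are the two exchange arguments behind Lemma~\ref{lem:welf}, which produce the matrix from preferences alone, and the reduction to two distributions in Lemma~\ref{lem:dist}.

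\subsection{Scope of the results}

Our proofs use populations of arbitrary size. The theorems therefore do not formally imply the fixed-population characterizations cited above. Nor does our class contain all relative fair aggregation rules: The relative maximin rule, for example, violates the strict part of group unanimity, although its leximin refinement is covered by Appendix~\ref{app:gen}. Finally, unanimity Pareto makes the social ranking depend on expected utilities only. Our rules are thus sensitive to ex-ante inequality but not to the correlation of individual outcomes, which is the concern of ex-post egalitarianism.

\appendix
\section{Proofs}\label{app}

We use two published theorems besides Lyapunov's. The first is the isomorphism theorem for measures \citep[Theorem~17.41]{kechris}: For every nonatomic Borel probability measure on a standard Borel space, there is a Borel isomorphism from the space onto $[0,1]$ that carries the measure to Lebesgue measure. It gives the first two of the following facts.
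\begin{enumerate}[label=(F\arabic*)]
\item Given finitely many beliefs, there are three disjoint events that are null for all of them, each of which has probability one under some other belief. (Apply the theorem to the average belief, and pull back three disjoint scaled copies of the Cantor set with their Cantor measures.)
\item If $p_1,\dots,p_k$ are pairwise singular beliefs, and so are $q_1,\dots,q_k$, then some automorphism carries $p_l$ to $q_l$ for every $l$. (Take partitions $\{S_l\}$ and $\{T_l\}$ of $\Omega$ with $p_l(S_l)=q_l(T_l)=1$, and map each $S_l$ onto $T_l$.)
\item If $p_1,\dots,p_k$ are pairwise singular beliefs, then the distributions of an act under $p_1,\dots,p_k$ can be prescribed arbitrarily. (Define the act separately on each $S_l$.)
\end{enumerate}

The second is the theorem of \citet[Theorem~3]{debreu}. Let $\succsim$ be a complete, transitive, and continuous relation on $[0,1]^k$. Suppose that the ranking of two points never depends on the values of coordinates in which they agree. Suppose also that at least three coordinates are \textit{essential}, meaning that a change in that coordinate alone can produce a strict preference. Then $\succsim$ is represented by a sum of continuous functions of single coordinates, and this sum is unique up to a positive affine transformation.

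Let $V(D;f,g)$ equal $1$, $0$, or $-1$ according as $f\Ps{D}g$, $f\I{D}g$, or $g\Ps{D}f$. By unanimity Pareto and transitivity, $V(D;f,g)$ is unchanged if $f$ or $g$ is replaced by an act with the same utility matrix.

A \textit{cube problem} has outcomes labeled by $\{0,1\}^N$, the coordinate functions as tastes, and pairwise singular beliefs. By (F3), every matrix in $[0,1]^{N\times N}$ is the utility matrix of some act in such a problem.

\subsection{Proof of Lemma~\ref{lem:welf}}

Let $\mathbf{R}$ satisfy the core axioms.

\begin{claim}\label{cl:relabel}
Suppose that $D$ and $D'$ have the same population, that $K(D)=K(D')$, and that some automorphism $\tau$ carries $p_i$ to $p'_i$ for every $i$. If $U(f;D)=U(f';D')$ and $U(g;D)=U(g';D')$, then $V(D;f,g)=V(D';f',g')$.
\end{claim}

\begin{proof}
Replacing $(D,f,g)$ with $(D^\tau,f\circ\tau^{-1},g\circ\tau^{-1})$ preserves the matrices and, by state neutrality, the value of $V$. So we may assume that the two problems have the same beliefs.

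Suppose first that $X\cap X'=\emptyset$. Let $D''$ have these beliefs, the feasible set $X\cup X'$, and tastes equal to $u_i$ on $X$ and to $u'_i$ on $X'$. Since $K(D'')=K(D)=K(D')$, it is a lottery expansion of both problems. Hence
\[
V(D;f,g)=V(D'';f,g)=V(D'';f',g')=V(D';f',g').
\]
If $X$ and $X'$ intersect, compare both problems with a copy of $D$ whose feasible set is disjoint from $X\cup X'$.
\end{proof}

By anonymity, a problem with a given feasible set can be treated as a finite multiset of types. We write $+$ for the union of multisets, counting multiplicities.

\begin{claim}\label{cl:exchange}
Let $D,D',T,T'$ be problems on the same feasible set. Suppose that all four have the same distribution of beliefs or all four have the same distribution of tastes. If $D+T'=D'+T$ and $V(T;f,g)=V(T';f,g)=0$, then $V(D;f,g)=V(D';f,g)$.
\end{claim}

\begin{proof}
Group unanimity gives $V(D;f,g)=V(D+T';f,g)$ and $V(D';f,g)=V(D'+T;f,g)$.
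\end{proof}

\begin{claim}\label{cl:beliefs}
For a given population, $V(D;f,g)$ depends only on $K(D)$, $U(f;D)$, and $U(g;D)$.
\end{claim}

\begin{proof}
Fix $j\in N$. We replace $p_j$ with a belief that is singular to every belief in $D$. By (F1), take disjoint events $Z_1,Z_2,Z_3$ that are null for all $p_i$, and beliefs $q,q',r$ with $q(Z_1)=q'(Z_2)=r(Z_3)=1$. Redefine $f$ and $g$ on these events so that
\begin{itemize}
\item under $q$, each of $f$ and $g$ has the distribution that it has under $p_j$;
\item under $q'$, these two distributions are interchanged;
\item $f=g$ on $Z_3$.
\end{itemize}
This does not change their matrices in $D$, so it does not change $V(D;f,g)$.

For $s\in\{p_j,q\}$, consider the $2n$-person problem
\[
T(s)=(u_j,s)+(u_j,q')+2\sum_{i\ne j}(u_i,r).
\]
Let $T^*(s)$ be the problem in which its first two members exchange types. These members have the same taste, so $K(T^*(s))=K(T(s))$. The beliefs $s,q',r$ are pairwise singular, so by (F2) some automorphism interchanges $s$ and $q'$ and preserves $r$. By construction,
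\[
U(f;T^*(s))=U(g;T(s))\quad\text{and}\quad U(g;T^*(s))=U(f;T(s)).
\]
Anonymity and Claim~\ref{cl:relabel} now give
\begin{equation}\label{eq:mirror}
V(T(s);f,g)=V(T^*(s);f,g)=V(T(s);g,f).
\end{equation}
Hence $V(T(s);f,g)=0$.

Let $D'$ be obtained from $D$ by giving individual $j$ the belief $q$. Then $D+T(q)=D'+T(p_j)$, and these four problems have the same distribution of tastes. By Claim~\ref{cl:exchange}, $V(D';f,g)=V(D;f,g)$. The set $K$ and the two matrices are the same in $D'$ as in $D$.

Applying this step to each individual in turn, we reach a problem with pairwise singular beliefs, without changing $K$, the two matrices, or $V$. Among such problems, the claim follows from (F2) and Claim~\ref{cl:relabel}.
\end{proof}

We may therefore write $V(K,A,B)$, where $K=K(D)$ for some $D$ and $A,B$ are the two matrices. Every utility matrix in $D$ has its columns in $K(D)$. Conversely, by (F3), $V(K,A,B)$ is defined for all $A$ and $B$ whose columns lie in $K$.

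\begin{claim}\label{cl:tastes}
$V(K,A,B)=V([0,1]^N,A,B)$.
\end{claim}

\begin{proof}
Let $K$ be generated by tastes $(u_k)_{k\in N}$ on $X$. Fix $i\in N$, and let $K^i$ be the set of vectors in $[0,1]^N$ that agree with some vector of $K$ outside coordinate $i$. It suffices to prove $V(K,A,B)=V(K^i,A,B)$, since applying this to each coordinate in turn transforms $K$ into $[0,1]^N$.

Take a feasible set $Y$ labeled by $X\times\{0,1\}^3$. Regard each $u_k$ as a taste on $Y$ through the first coordinate, and let the tastes $v,v',w$ be the three binary coordinates. The values of $((u_k)_{k\in N},v,v',w)$ have convex hull $K\times[0,1]^3$. Take pairwise singular beliefs $(p_j)_{j\in N}$. By (F3), there are acts $f,g\in F_Y$ for which the expectation of this vector under $p_j$ is
\[
\big((A_{kj})_{k\in N},A_{ij},B_{ij},0\big)\ \text{ for }f,\qquad
\big((B_{kj})_{k\in N},B_{ij},A_{ij},0\big)\ \text{ for }g,
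\]
for every $j\in N$. On $Y$, let $D=\sum_{k}(u_k,p_k)$, and let $D'$ be obtained from $D$ by giving individual $i$ the taste $v$. Then $K(D)=K$ and $K(D')=K^i$. In both problems, $f$ and $g$ have the matrices $A$ and $B$.

For $s\in\{u_i,v\}$, consider
\[
T(s)=(s,p_i)+(v',p_i)+2\sum_{j\ne i}(w,p_j).
\]
The tastes $s,v',w$ depend on different coordinates of $Y$, and each has minimum $0$ and maximum $1$. So $K(T(s))$ consists of the vectors in $[0,1]^{2n}$ whose coordinates from the third onward are equal. Exchanging the types of the first two members therefore preserves $K(T(s))$. It also preserves the beliefs and interchanges the matrices of $f$ and $g$. Thus \eqref{eq:mirror} holds again, and $V(T(s);f,g)=0$.

Finally, $D+T(v)=D'+T(u_i)$, and these four problems have the same distribution of beliefs. Claim~\ref{cl:exchange} gives $V(D;f,g)=V(D';f,g)$, as required.
\end{proof}

For $N=\{1,\dots,n\}$, define $A\succsim_nB$ by $V([0,1]^N,A,B)\ge0$. This relation is complete and transitive because all matrices occur in a single cube problem. Claims~\ref{cl:beliefs} and~\ref{cl:tastes} complete the proof.\qed

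\subsection{Proof of Lemma~\ref{lem:dist}}

We omit the subscript of $\succsim_n$. For a permutation $\pi$, let $A^\pi_{ij}=A_{\pi(i)\pi(j)}$. By anonymity, $A\succsim B$ if and only if $A^\pi\succsim B^\pi$. If $\pi$ is a transposition, taking $B=A^\pi$ gives $A\sim A^\pi$. By transitivity,
\begin{equation}\label{eq:perm}
A\sim A^\pi\quad\text{for every permutation }\pi.
\end{equation}

Given $n\times n$ matrices $A^1,\dots,A^k$, define two $kn\times kn$ matrices, indexed by pairs $(l,i)$ with $l\le k$ and $i\le n$, by
\[
\Row(A^1,\dots,A^k)_{(l,i),(l',j)}=A^l_{ij},\qquad
\Col(A^1,\dots,A^k)_{(l,i),(l',j)}=A^{l'}_{ij}.
\]
For both matrices, the value of $m$ is $\frac1k\sum_lm(A^l)$.

\begin{claim}\label{cl:stack}
If $A^l\succsim B^l$ for every $l$, then $\Row(A^1,\dots,A^k)\succsim\Row(B^1,\dots,B^k)$. The preference is strict if $A^l\succ B^l$ for some $l$. The same holds for $\Col$.
\end{claim}

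\begin{proof}
Take the $kn$ coordinate tastes $u_{(l,i)}$ on $\{0,1\}^{kn}$ and pairwise singular beliefs $p_1,\dots,p_n$. By (F3), there are acts $f$ and $g$ for which the expectation of $u_{(l,i)}$ under $p_j$ is $A^l_{ij}$ and $B^l_{ij}$, respectively. Give individual $(l,i)$ the type $(u_{(l,i)},p_i)$. Within group $l$, the matrices of $f$ and $g$ are $A^l$ and $B^l$. In the whole population, they are the two $\Row$ matrices. All unions of these groups have the same distribution of beliefs, so the assertion follows by applying group unanimity $k-1$ times.

For $\Col$, take $n$ coordinate tastes $u_i$ and $kn$ pairwise singular beliefs $p_{(l,j)}$. Choose $f$ and $g$ so that the expectation of $u_i$ under $p_{(l,j)}$ is $A^l_{ij}$ and $B^l_{ij}$, and give individual $(l,i)$ the type $(u_i,p_{(l,i)})$. The groups now have the same distribution of tastes, and the same argument applies.
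\end{proof}

Let $A^{[k]}=\Row(A,\dots,A)$, with $k$ copies of $A$. By Claim~\ref{cl:stack} and completeness,
\begin{equation}\label{eq:rep}
m(A^{[k]})=m(A),\qquad\text{and}\qquad A\succsim B\iff A^{[k]}\succsim B^{[k]}.
\end{equation}

\begin{claim}\label{cl:same}
If $A,B\in[0,1]^{n\times n}$, $n\ge3$, and $d(A,B)=0$, then $A\sim B$.
\end{claim}

\begin{proof}
Let $i,j,k$ be distinct, and let $A'$ be obtained from $A$ by interchanging the entries in cells $(i,j)$ and $(i,k)$. Let $Z$ and $Z'$ be obtained from $A$ and $A'$ by setting all rows other than row $i$ to zero. They differ by the transposition of $j$ and $k$, so $Z\sim Z'$ by \eqref{eq:perm}. The matrices $\Row(A,Z')$ and $\Row(A',Z)$ differ by the transposition of $(1,i)$ and $(2,i)$, so they are also indifferent. By Claim~\ref{cl:stack}, neither $A\succ A'$ nor $A'\succ A$ can hold.

Thus, interchanging two off-diagonal entries in the same row is a matter of indifference. The same argument with $\Col$ covers two off-diagonal entries in the same column. These interchanges connect all off-diagonal cells, because any two rows $i$ and $i'$ are linked through a column other than $i$ and $i'$. Hence they generate all permutations of the off-diagonal cells.

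If $d(A,B)=0$, then $A$ and $B$ have the same multiset of diagonal entries and the same multiset of off-diagonal entries. Choose $\pi$ so that $A^\pi$ and $B$ have the same diagonal. Then $A\sim A^\pi\sim B$.
\end{proof}

\begin{claim}\label{cl:add}
Let $A,B\in[0,1]^{n\times n}$ and $A',B'\in[0,1]^{n'\times n'}$, and let $s,s'$ be positive integers. There are matrices $C,C'$ of a common size at least three such that
\[
(s+s')\,d(C,C')=s\,d(A,B)+s'\,d(A',B').
\]
They can be chosen so that $A\succsim B$ and $A'\succsim B'$ imply $C\succsim C'$, with strict preference if one of the two premises is strict.
\end{claim}

\begin{proof}
By \eqref{eq:rep}, we may assume that $n=n'\ge3$. Form $C$ by applying $\Row$ to $s$ copies of $A$ and $s'$ copies of $A'$. Form $C'$ from $B$ and $B'$ in the same way, and apply Claim~\ref{cl:stack}.
\end{proof}

Under the hypothesis of Lemma~\ref{lem:dist}, there are positive integers $s,s'$ with $s\,d(A,B)+s'\,d(B',A')=0$. If $A\succsim B$ and $B'\succ A'$, then Claim~\ref{cl:add} gives $C\succ C'$ with $d(C,C')=0$, contrary to Claim~\ref{cl:same}. So $A\succsim B$ implies $A'\succsim B'$. The converse is symmetric.\qed

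\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Necessity of the axioms.}
Consider a two-part aggregation rule. Each off-diagonal entry enters \eqref{eq:two} through the nondecreasing function $\chi/n^2$, and each diagonal entry through the strictly increasing function $(n\varphi+\chi)/n^2$. This gives unanimity Pareto. Anonymity is clear. State neutrality and weak independence of redundant outcomes hold because the changes they describe preserve utility matrices. Event continuity follows from the continuity of $\varphi$ and $\chi$, using a partition into events that have small probability under every $p_i$.

For group unanimity, note that the first term of \eqref{eq:two} is linear in the distribution of types. The second term is an integral with respect to the product of the distribution of tastes and the distribution of beliefs, so it is linear in either distribution when the other is fixed. Hence, for groups $S$ and $T$ as in the axiom,
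\[
W_D=\frac{|S|}{n}W_{D_S}+\frac{|T|}{n}W_{D_T},
\]
and the axiom follows.

\paragraph{Sufficiency of the axioms.}
Let $\mathbf{R}$ satisfy the six axioms, and let $\succsim_n$ be as in Lemma~\ref{lem:welf}.

\begin{claim}
The relation $\succsim_n$ is continuous.
\end{claim}

\begin{proof}
Let $A\succ B$, and take acts $f$ and $g$ with these matrices in a cube problem. Let $x_0$ and $x_1$ be the outcomes that give everyone utility $0$ and $1$. By event continuity, there is a partition $\{E_k\}$ such that every $x_0E_kf$ is strictly preferred to $g$. No entry of the matrix of $x_0E_kf$ exceeds the corresponding entry of $A$. Moreover, $A_{ij}=\sum_k\int_{E_k}u_i\circ f\,dp_j$. So if $A_{ij}>0$, some choice of $k$ strictly lowers this entry.

Repeating this step at most once for each cell, we obtain $A^-\le A$ such that $A^-\succ B$ and $A^-_{ij}<A_{ij}$ whenever $A_{ij}>0$. Next, modify $g$ with $x_1$ in the same way. We obtain $B^+\ge B$ such that $A^-\succ B^+$ and $B^+_{ij}>B_{ij}$ whenever $B_{ij}<1$. The sets $\{A'\mid A'\ge A^-\}$ and $\{B'\mid B'\le B^+\}$ are neighborhoods of $A$ and $B$ in $[0,1]^{n\times n}$. By unanimity Pareto, every member of the first is strictly preferred to every member of the second.
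\end{proof}

Let $n\ge3$. The difference $d(A,B)$ does not depend on the values in cells where $A$ and $B$ agree. By Lemma~\ref{lem:dist}, neither does the ranking of $A$ and $B$. The all-ones matrix is strictly preferred to the zero matrix, so some cell is essential. By \eqref{eq:perm}, at least three cells are essential. Debreu's theorem therefore gives a continuous additive representation $W_n$ of $\succsim_n$. It is unique once we require each summand to vanish at $0$ and $W_n$ to equal $1$ at the all-ones matrix.

Applying \eqref{eq:perm} to matrices with a single nonzero entry shows that all diagonal cells have the same summand $\alpha_n$ and all off-diagonal cells have the same summand $\beta_n$. Put $\varphi_n=n(\alpha_n-\beta_n)$ and $\chi_n=n^2\beta_n$. Then
\begin{equation}\label{eq:Wn}
W_n(A)=\frac1n\sum_i\varphi_n(A_{ii})+\frac1{n^2}\sum_{i,j}\chi_n(A_{ij}).
\end{equation}
By \eqref{eq:rep}, the function $A\mapsto W_{kn}(A^{[k]})$ also represents $\succsim_n$. It is given by \eqref{eq:Wn} with $(\varphi_{kn},\chi_{kn})$ in place of $(\varphi_n,\chi_n)$, and it has the same normalization. Uniqueness gives $\chi_{kn}=\chi_n$ from an off-diagonal cell, and then $\varphi_{kn}=\varphi_n$ from a diagonal cell. Any two sizes have a common multiple, so one pair $(\varphi,\chi)$ serves for all $n\ge3$. By \eqref{eq:rep}, it also serves for $n=1,2$. Lemma~\ref{lem:welf} and anonymity now give \eqref{eq:two} for every problem.

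By part (i) of unanimity Pareto, $\chi$ is nondecreasing, and so is $\varphi+\chi/n$ for every $n$. Letting $n\to\infty$ shows that $\varphi$ is nondecreasing. Part (ii) with $n=1$ shows that $\varphi+\chi$ is strictly increasing. The normalization in Definition~\ref{def:two} holds by construction, and the uniqueness of $W_3$ gives the uniqueness of $(\varphi,\chi)$.\qed

\subsection{Independence of the axioms in Theorem~\ref{thm:main}}\label{app:ind}

Each rule below satisfies all the axioms except the one named. We write $U_{ij}$ for $U_{ij}(f;D)$.

\paragraph{Dropping unanimity Pareto.} Declare all acts indifferent.

\paragraph{Dropping event continuity.} Rank the vectors $(U_{ii})_{i\in N}$ by the leximin order.

\paragraph{Dropping anonymity.} Rank acts by $\sum_{i\in N}i\,U_{ii}$.

\paragraph{Dropping state neutrality.} Rank acts by $\sum_{i\in N}\big(1+p_i([0,1/2])\big)U_{ii}$.

\paragraph{Dropping weak independence of redundant outcomes.} Rank acts by $\sum_{i\in N}\big(\sum_{x\in X}u_i(x)\big)U_{ii}$. Duplicating an outcome can change the relative weights.

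\paragraph{Dropping either case of group unanimity.} The criterion $\sum_i(\frac1n\sum_jU_{ij})^{1/2}$ satisfies the axiom for groups with the same distribution of beliefs. The criterion $\sum_j(\frac1n\sum_iU_{ij})^{1/2}$ satisfies it for groups with the same distribution of tastes. Neither is a two-part rule. Each ranks the diagonals $(1,0)$ and $(1/2,1/2)$ differently under a common belief and under a common taste, contrary to \eqref{eq:theta}.

\subsection{Proof of Lemma~\ref{lem:bet}}

If $\varphi=0$, then $W_D=\frac1n\sum_jW_{D^j}$, which gives beliefwise dominance.

Suppose that beliefwise dominance holds, and fix $D$ and $f$. For each $j$, let $\ell_j$ be a lottery in $D$ with the distribution that $f$ has under $p_j$. Let $\ell$ be a best one among these lotteries according to $W_D$. By \eqref{eq:theta}, a lottery in $D$ has the same value in $D$ and in every $D^j$. Hence $W_{D^j}(\ell)\ge W_{D^j}(\ell_j)=W_{D^j}(f)$ for all $j$, and so $\ell\R{D}f$. This is no gain from betting.

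Finally, suppose that no gain from betting holds. For $n\ge2$, let $X=\{x_1,\dots,x_n\}$, and let $u_i$ equal $1$ at $x_i$ and $0$ elsewhere. Take a partition $\{E_i\}$ and beliefs with $p_i(E_i)=1$, and let $f$ equal $x_i$ on $E_i$. The matrix of $f$ is the identity, so $W_D(f)\ge\varphi(1)$. For any $\varepsilon\in(0,1)$, a lottery gives probability above $\varepsilon$ to at most $1/\varepsilon$ outcomes. By \eqref{eq:theta}, its value is at most $\theta(\varepsilon)+1/(n\varepsilon)$. Therefore $\varphi(1)\le\theta(\varepsilon)+1/(n\varepsilon)$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\varphi(1)\le0$. Since $\varphi$ is nondecreasing and $\varphi(0)=0$, we have $\varphi=0$.\qed

\subsection{Proof of Lemma~\ref{lem:mix}}\label{app:mix}

The acts $x$, $y$, and $xEy$ in the axiom are lotteries. If $\theta$ is concave, then \eqref{eq:theta} gives $W_D(xEy)\ge\frac12W_D(x)+\frac12W_D(y)$, and the axiom holds.

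Conversely, fix $a,b\in[0,1]$. Take a two-person problem with four outcomes whose utility vectors are $(a,b)$, $(b,a)$, $(0,0)$, and $(1,1)$. Call the first two $x$ and $y$, and take $E$ with $p_1(E)=p_2(E)=1/2$. Then
\begin{equation}\label{eq:coin}
W_D(x)=W_D(y)=\frac{\theta(a)+\theta(b)}2,\qquad W_D(xEy)=\theta\Big(\frac{a+b}2\Big).
\end{equation}
The axiom makes $\theta$ midpoint concave. Being continuous, it is concave.\qed

\subsection{Proof of Theorem~\ref{thm:linear}}

(a) If $\chi=0$, then $\varphi$ is strictly increasing and the weak Pareto principle holds. Conversely, take a two-person cube problem. Compare an act with the zero matrix and an act whose matrix has $a$ in one off-diagonal cell and $0$ elsewhere. Both individuals are indifferent between these acts, so $\chi(a)=0$.

(b) If $\varphi$ and $\chi$ are linear, then $W_D(fEh)-W_D(gEh)$ does not depend on $h$, which gives the sure-thing principle. For the converse, we adapt an argument in Section~4.3 of \citet{kn}. Take a two-person cube problem $D$ and socially indifferent acts $f,g$ with matrices $A,B$. By Lyapunov's theorem, there is an event $E$ that contains half the probability of each set $\{f=x,\ g=y\}$ under both beliefs. Then $fEg$ and $gEf$ both have the matrix $(A+B)/2$, so they are indifferent. Hence
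\[
V(D;fEg,g)=V(D;f,gEf)=V(D;g,fEg),
\]
where the first equality is the sure-thing principle. It follows that $(A+B)/2\sim B$.

Apply this with $A=\left(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}0&b\\a&0\end{smallmatrix}\right)$. It gives $2\chi((a+b)/2)=\chi(a)+\chi(b)$. With $A=\left(\begin{smallmatrix}a&0\\0&b\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}b&0\\0&a\end{smallmatrix}\right)$, it gives the same equation for $2\varphi+\chi$. By continuity and the conditions in Definition~\ref{def:two}, $\varphi$ and $\chi$ have the stated form.\qed

\subsection{Proof of Theorem~\ref{thm:prior}}

The rule in (c) has an SEU representation, so (c) implies (a) and (b).

Assume (a), and let $q$ be the social prior in a problem $D$. Apply Lyapunov's theorem to $q$ together with the individual beliefs. For each act $f$, we obtain a lottery whose distribution under all these beliefs is that of $f$ under $q$. This lottery is socially indifferent to $f$. So no gain from betting holds, and $\varphi=0$ by Lemma~\ref{lem:bet}. In particular, $\chi$ is strictly increasing, and we may define
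\[
M(a,b)=\chi^{-1}\Big(\frac{\chi(a)+\chi(b)}2\Big).
\]
Take two individuals with singular beliefs and the common taste $u(x)=1$, $u(y)=0$ on $X=\{x,y\}$. Let $q$ be their social prior. For every event $E$, the act $xEy$ is indifferent to a lottery that gives $x$ with probability $q(E)$. By \eqref{eq:theta}, $q(E)=M(p_1(E),p_2(E))$. For any $a,b\in[0,1]$, there are disjoint events whose probabilities under $(p_1,p_2)$ are $(a,0)$ and $(0,b)$. The additivity of $q$ gives $M(a,b)=M(a,0)+M(0,b)$. Since $M$ is symmetric and $M(a,a)=a$, we get $M(a,0)=M(0,a)=a/2$. Thus $M(a,b)=(a+b)/2$, and by continuity $\chi$ is the identity. This is (c).

Assume (b). A socially best outcome is then at least as good as every act. Constant acts are lotteries, so no gain from betting holds and $\varphi=0$. In the problem of Appendix~\ref{app:mix}, $x$ and $y$ are socially indifferent, so statewise monotonicity gives $xEy\I{D}x$. By \eqref{eq:coin} and continuity, $\chi=\theta$ is the identity. This is again (c).\qed

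\section{Generalization}\label{app:gen}

Event continuity is needed only to make $\varphi$ and $\chi$ real-valued and continuous. The form \eqref{eq:two} follows from the core axioms alone. By an \textit{ordered vector space}, we mean a vector space over $\mathbb{Q}$ with a total order that is preserved by translations and by multiplication by positive rationals.

\begin{theorem}\label{thm:gen}
An aggregation rule $\mathbf{R}$ satisfies the core axioms if and only if there are an ordered vector space $G$ and functions $\varphi,\chi:[0,1]\to G$ such that $\chi$ is nondecreasing, $n\varphi+\chi$ is strictly increasing for every integer $n\ge1$, and every $\mathbf{R}(D)$ is represented by \eqref{eq:two}.
\end{theorem}

For example, let $G$ consist of the finitely supported rational signed measures on $[0,1]$, and call a nonzero measure positive if its mass at the smallest point of its support is negative. Taking $\varphi(a)=\delta_a$ and $\chi=0$ gives the relative leximin rule (cf.\ \citealp{sprumont13}). Taking $\varphi=0$ and $\chi(a)=\delta_a$ gives its counterpart without spurious unanimity, which applies leximin to all $n^2$ entries of the utility matrix.

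\subsection{Proof of Theorem~\ref{thm:gen}}

The verification of the core axioms in Appendix~\ref{app:main} applies without change to functions with values in $G$.

Conversely, let $\mathbf{R}$ satisfy the core axioms. Let $L$ be the rational vector space of pairs of finitely supported rational signed measures on $[0,1]$, each of total mass zero. Define
\[
H=\{t\,d(A,B)\mid t\in\mathbb{Q},\ t>0,\ n\ge1,\ A\succsim_nB\}\subset L.
\]
This set contains $0$ and is closed under multiplication by positive rationals. By Claim~\ref{cl:add}, it is closed under addition.

By completeness, $H\cup(-H)$ is the set of all positive rational multiples of differences $d(A,B)$. By the first part of Claim~\ref{cl:add}, it is a subspace of $L$. Let $B$ be the $2\times2$ zero matrix, and let $A$ have the entry $a$ in one cell and $0$ elsewhere. Depending on whether the cell is off or on the diagonal, $d(A,B)$ equals
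\[
\Big(0,\ \frac{\delta_a-\delta_0}4\Big)\qquad\text{or}\qquad\Big(\frac{\delta_a-\delta_0}2,\ \frac{\delta_a-\delta_0}4\Big).
\]
These elements span $L$, so $H\cup(-H)=L$.

It follows that $G=L/(H\cap(-H))$ is an ordered vector space whose nonnegative elements are the classes of members of $H$. Let $\varphi(a)$ and $\chi(a)$ be the classes of $(\delta_a-\delta_0,0)$ and $(0,\delta_a-\delta_0)$. If $f$ and $g$ have the matrices $A$ and $B$, then $W_D(f)-W_D(g)$ is the class of $d(A,B)$. By Lemma~\ref{lem:dist}, $d(A,B)\in H$ if and only if $A\succsim_n B$. By Lemma~\ref{lem:welf} and anonymity, \eqref{eq:two} therefore represents $\mathbf{R}(D)$.

Part (i) of unanimity Pareto shows that $\chi$ and every $n\varphi+\chi$ are nondecreasing. Part (ii) with $n=1$ shows that $\varphi+\chi$ is strictly increasing. Hence
\[
n\varphi+\chi=\tfrac12(\varphi+\chi)+\tfrac12\big((2n-1)\varphi+\chi\big)
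\]
is strictly increasing for every $n\ge1$.\qed

\end{document}
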